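\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Kh}{\mathrm{Kh}_{odd}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\gdim}{\operatorname{gdim}}
\newcommand{\spl}{\operatorname{sp}}

\title[Odd Khovanov homology and genus two mutation]{Odd Khovanov homology is not invariant under genus two mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use an action of $\gl(1|1)$ to construct, for every odd prime $p$, knots which differ by a genus two mutation and have different odd Khovanov homology over $\F_p$. This answers a question of Dunfield, Garoufalidis, Shumakovitch and Thistlethwaite.
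\end{abstract}

\maketitle

\section{Introduction}

In \cite{ORS}, Ozsv\'ath-Rasmussen-Szab\'o constructed \emph{odd} Khovanov homology, a categorification of the Jones polynomial built from exterior algebras. Bloom \cite{Bl} proved that it is unchanged by Conway mutation, with any coefficients. For the even theory, the corresponding statement was proved over $\F_2$ by Bloom and by Wehrli \cite{We}, and for the reduced homology of knots over any field by Kotelskiy-Watson-Zibrowius \cite{KWZ}.

Every Conway mutation of a knot is a composition of at most two \emph{genus two mutations}, in which one cuts along a closed genus two surface disjoint from the knot and reglues by the hyperelliptic involution. Genus two mutation still preserves the hyperbolic volume and all colored Jones polynomials \cite{Ru,DGST}. In \cite{DGST}, Dunfield-Garoufalidis-Shumakovitch-Thistlethwaite found that it can change even Khovanov homology (see \cite{MS} for an infinite family), and asked whether it can change odd Khovanov homology. The evidence pointed to invariance. Shumakovitch \cite[Sec.~3]{Sh} reports that odd Khovanov homology agrees on all of the ``almost mutant'' knots of \cite{DGST} with at most $16$ crossings, including those which the even theory tells apart.

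The purpose of this paper is to show that invariance fails. For every odd prime $p$, we will construct infinitely many pairs of genus two mutant knots $K,K'\subset S^3$ with
\[
\Kh(K;\F_p)\not\cong\Kh(K';\F_p),\qquad\text{and hence}\qquad \Kh(K;\Z)\not\cong\Kh(K';\Z),
\]
as bigraded groups (Theorem~\ref{thm:main}). No computer calculation is involved.

Our starting point is the idea of Grigsby-Wehrli \cite{GW}, developed there for annular links, that wedging and contracting on the exterior algebras of the odd Khovanov complex gives an action of $\gl(1|1)$. We combine it with three observations:
\begin{itemize}
\item attaching a highly twisted band to a link amounts, in low degrees, to adding a wedge operator to the differential (Subsection~\ref{subs:bands});
\item on the lowest homology group of the torus link $T(6,-6)$, the wedge operators satisfy one quadratic relation $a_1a_2+b_1b_2=0$ (Subsection~\ref{subs:torus}), and turning over three of the six components changes it to $a_1a_2-b_1b_2=0$;
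\item this sign can be detected by a system of bands of which only \emph{one} leaves a solid torus containing those three components (Subsections~\ref{subs:test} and \ref{subs:pretzel}).
\end{itemize}
The last point is what makes the resulting knots genus two mutants. Our knots are large, and the construction depends on the prime $p$. It leaves open the following:

\begin{question}
Can genus two mutation of a knot change its Khovanov homology over $\F_2$, or its odd Khovanov homology over $\mathbb{Q}$?
\end{question}

\subsection{Acknowledgements}
Several ingredients come from earlier work. Adding dots to the Khovanov differential is an idea of Roberts \cite{Ro} and Jaeger \cite{Ja}, carried over to the odd theory by Manion \cite{Ma}. The non-annular $\gl(1|1)$ action was studied by Ebert-Schelstraete \cite{ES}, and the action of the coloring module by Migdail-Wehrli \cite{MW}. Both papers relate these actions to the torsion in pretzel knots observed in \cite{Sh}, and Lemma~\ref{lem:pretzel} is a chain level version of that phenomenon. Stabilization under twisting is familiar in the even theory (cf.\ \cite{Roz}). The upper bound in Lemma~\ref{lem:torus} follows the method of Sto\v{s}i\'c \cite{St}.

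\section{Preliminaries on modules over exterior algebras}

We fix an odd prime $p$ and work over $\kk=\F_p$. Wedge products will be written as ordinary products. The superdegree of $v$ is denoted $|v|$, and a pair of odd operators acts on a tensor product of vector superspaces by
\begin{equation}\label{eq:tensor}
\phi(v\otimes w)=(-1)^{|w|}\phi v\otimes w+v\otimes\phi w .
\end{equation}

\subsection{Twisted complexes and $\gl(1|1)$}\label{subs:twisted}
Let $F$ be a vector space with basis $w_1,\ldots,w_m$. An \emph{$F$-complex} is a finite-dimensional vector superspace $C$ with an $(i,j)$-bigrading, an odd differential $d$ of bidegree $(1,0)$, and odd operators $f_w$ of bidegree $(0,-2)$. The $f_w$ are required to be linear in $w\in F$ and to anticommute with $d$ and with each other. Thus $H(C)$ is a $\Lambda(F)$-module.

Let $R=\operatorname{Sym}(F^*)=\kk[\xi_1,\ldots,\xi_m]$, where the $\xi_a$ are even of bidegree $(1,2)$. The \emph{twisted complex} of $C$ is
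\[
\Tw(C)=\Bigl(C\otimes R,\ d+\sum_a\xi_af_{w_a}\Bigr).
\]
It is finite-dimensional in each homological degree $i$, and
\[
\Tw(C\otimes C')=\Tw(C)\otimes_R\Tw(C').
\]
Filtering by the degree in $\xi$, one sees that $\Tw$ preserves quasi-isomorphisms. For a $\Lambda(F)$-module $M$, we write $\Ann_M(F)$ for the subspace of elements killed by $F$.

\begin{lemma}\label{lem:minimal}
The complex $\Tw(C)$ is homotopy equivalent over $R$ to $H(C)\otimes R$, with a differential of the form $\sum_a\xi_af_{w_a}+(\text{terms of order}\geq2\text{ in }\xi)$. If $H^i(C)=0$ for $i<i_0$, then the same holds for $\Tw(C)$, and $H^{i_0}(\Tw(C))=\Ann_{H^{i_0}(C)}(F)$.
\end{lemma}

\begin{proof}
Choose a graded deformation retraction of $(C,d)$ onto its homology and apply the homological perturbation lemma. The coefficient of a monomial of degree $n$ in $\xi$ lowers $j$ by $2n$, so the perturbation series are finite. In the new differential, this coefficient also lowers $i$ by $n-1$. It therefore vanishes on $H^{i_0}(C)$ when $n\geq2$.
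\end{proof}

Suppose that $C$ also carries homogeneous odd operators $e$ and $f$ which anticommute with $d$ and with all $f_w$, and which satisfy
\[
e^2=f^2=0,\qquad ef+fe=1.
\]
These are the relations between the odd generators of $\gl(1|1)$ when its central generator acts by $1$. Then $\widetilde C=\ker e$ is an $F$-complex, and
\begin{equation}\label{eq:split}
C=\widetilde C\oplus f\widetilde C .
\end{equation}
The second summand is isomorphic to a shifted copy of the first. We will call $\widetilde C$ the \emph{reduced} complex and denote its homology by $\widetilde H$.

\subsection{The modules $M_+$ and $M_-$}\label{subs:test}
Let $W$ have basis $a_1,a_2,b_1,b_2$, and put $W_A=\langle a_1,a_2\rangle$ and $W_B=\langle b_1,b_2\rangle$. For $\epsilon=\pm1$, let
\[
M_\epsilon=\Lambda(W)/(a_1a_2+\epsilon b_1b_2).
\]
This module has dimensions $1,4,5$ in degrees $0,1,2$, and is zero in higher degrees. Since $a_1a_2+\epsilon b_1b_2$ is indecomposable, two vectors of $W$ have product zero in $M_\epsilon$ only if they are linearly dependent.

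Let $U=W\oplus\langle t,y,y',z,z'\rangle$, and let $X$ be the quotient of $\Lambda(U)$ by the following eight decomposable elements:
\begin{equation}\label{eq:quadrics}
\begin{array}{llll}
yy',&(y+a_1)(y'+t),&(y+t)(y'+a_2),&a_2y',\\[2pt]
zz',&(z+b_1)(z'+t),&(z+t)(z'+b_2),&b_2z'.
\end{array}
\end{equation}
Equivalently, $X$ is defined by the relations
\begin{equation}\label{eq:relations}
\begin{array}{llll}
yy'=0,&ty=a_1(y'+t),&ty'=a_2(y+t),&a_2y'=0,\\[2pt]
zz'=0,&tz=b_1(z'+t),&tz'=b_2(z+t),&b_2z'=0.
\end{array}
\end{equation}

\begin{lemma}\label{lem:hom}
The space of left $\Lambda(W)$-linear maps $\varphi\colon X\to M_\epsilon$ of degree $-1$ has dimension $1$ if $\epsilon=1$, and is zero if $\epsilon=-1$.
\end{lemma}

\begin{proof}
Such a map is determined by its values on the monomials in $t,y,y',z,z'$ of degrees $1$, $2$ and $3$. Multiplying two of the relations by $t$ gives $a_1ty'=a_2ty=0$, and hence
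\[
a_1a_2\,\varphi(y+t)=0=a_2a_1\,\varphi(y'+t).
\]
Together with $a_2\varphi(y')=0$, this shows that $\varphi$ vanishes on $t$, $y$ and $y'$. It likewise vanishes on $z$ and $z'$, and therefore on $ty$, $ty'$, $tz$ and $tz'$.

The relations $a_2y'=b_2z'=0$ force
\[
\varphi(y'z')=0,\qquad\varphi(y'z)=\alpha a_2,\qquad\varphi(yz')=\beta b_2
\]
for some $\alpha,\beta\in\kk$. Each of the four monomials below can be rewritten using either row of \eqref{eq:relations}, and we obtain
\begin{align*}
\varphi(tyz')&=a_1\varphi(y'z')=b_2\varphi(yz),&
\varphi(tyz)&=a_1\varphi(y'z)=b_1\varphi(yz'),\\
\varphi(ty'z)&=a_2\varphi(yz)=b_1\varphi(y'z'),&
\varphi(ty'z')&=a_2\varphi(yz')=b_2\varphi(y'z).
\end{align*}
The equations on the left give $\varphi(yz)=0$. Those on the right give $\beta=-\epsilon\alpha$ and $\beta=-\alpha$. All remaining monomials contain $yy'$ or $zz'$. So $\varphi$ is determined by $\alpha$, and $\alpha=0$ if $\epsilon=-1$.

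For $\epsilon=1$, define a $\Lambda(W)$-linear map on $\Lambda(U)$ by
\[
y'z\mapsto a_2,\qquad yz'\mapsto-b_2,\qquad tyz\mapsto a_1a_2,\qquad ty'z'\mapsto-a_2b_2,
\]
and by zero on all other monomials in $t,y,y',z,z'$. We must check that it kills the products of the relations \eqref{eq:relations} with such monomials. Since $M_+$ vanishes above degree $2$, only monomials of degree at most $1$ matter. A nonzero term can occur only when a relation in the first row is multiplied by $z$ or $z'$, or one in the second row by $y$ or $y'$. The resulting conditions are the ones solved above, with $\alpha=1$ and $\beta=-1$.
\end{proof}

We will need this lemma in a different form. For a two-dimensional space $V$, let $N(V)$ be the $\Lambda(V)$-module dual to $\Lambda(V)/\Lambda^2(V)$. It has a basis $g,g',g_0$ with
\[
w\cdot g=\lambda(w)g_0,\qquad w\cdot g'=\lambda'(w)g_0,\qquad w\cdot g_0=0,
\]
where $\lambda,\lambda'$ is any basis of $V^*$.

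Take two-dimensional spaces $W_1,\ldots,W_8$. Let $\pi\colon W_1\oplus\cdots\oplus W_8\to U$ send a basis of $W_c$ to the two factors of the $c$th element of \eqref{eq:quadrics}, read row by row. Then $\pi$ is onto. From now on, $F_0$ will denote the space $\pi^{-1}(W)$. It acts on $M_\epsilon$ through $\pi$, and on $N(W_c)$ through the $c$th projection.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item The graded dimension of the subspace killed by $F_0$ in
\[
M_\epsilon\otimes N(W_1)\otimes\cdots\otimes N(W_8)
\]
is different for $\epsilon=1$ and $\epsilon=-1$.
\item The space $F_0$ has a basis in which every vector but one either lies in $W_1\oplus\cdots\oplus W_4$ and is mapped into $W_A$, or lies in $W_5\oplus\cdots\oplus W_8$ and is mapped into $W_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tensor product in (1) is $\Hom_\kk(Y,M_\epsilon)$, where $Y=\bigotimes_c\Lambda(W_c)/\Lambda^2(W_c)$. A homogeneous map $\varphi$ is killed by $w\in F_0$ precisely if $\varphi(w\,\cdot)=\pm\pi(w)\varphi(\cdot)$. The sign depends only on the degree of $\varphi$, and can be removed by composing with the parity automorphism of $Y$. The conditions for $w\in\ker\pi$ say that $\varphi$ factors through $Y/(\ker\pi)=X$. The remaining conditions say that it is $\Lambda(W)$-linear. So (1) follows from Lemma~\ref{lem:hom}.

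Write $w\in F_0$ as $w'+w''$, where $w'$ consists of the first four components. Then $\pi(w')\in W_A+\kappa t$ and $\pi(w'')\in W_B-\kappa t$ for a scalar $\kappa$ which is linear in $w$. If $\kappa=0$, then $w'$ and $w''$ both lie in $F_0$. This proves (2).
\end{proof}

\section{Odd Khovanov homology and its wedge operators}

\subsection{The odd Khovanov complex and the $\gl(1|1)$ action}
Let $D$ be a link diagram. To a complete resolution $I$ with $n(I)$ circles, one assigns the exterior algebra on these circles. A merge map identifies two generators. A split map, producing circles $x$ and $x'$, multiplies a lift on the left by $x-x'$. The differential $d$ on the direct sum $C(D)$ is a signed sum of these maps \cite{ORS}.

The signs are chosen so that all squares in the cube anticommute. On the \emph{ladybug} squares, where both composites are a split followed by a merge and are zero, they must obey an extra rule. We use the rule of type Y, as in \cite{MW}; the other type yields isomorphic homology. Any two choices of signs differ by signs at the vertices.

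An element of exterior degree $\ell$ at the vertex $I$ has bidegree
\[
(i,j)=(|I|,\ |I|+n(I)-2\ell).
\]
Up to an overall shift, $H(D)=H(C(D))$ is the odd Khovanov homology of the link. Let $\spl(I)$ be the number of splits along a directed path from the zero vertex to $I$, and put $r=\ell-\spl(I)$. Then $j=n(0)-2r$. We define the superdegree to be $i+r$ modulo $2$.

For a point $P$ on an edge of $D$, let $x_P$ denote the circle through $P$. Define
\[
f_P(v)=(-1)^i\,v\,x_P,\qquad
e(x_1\cdots x_\ell)=(-1)^i\sum_{c=1}^\ell(-1)^{\ell-c}x_1\cdots\widehat{x_c}\cdots x_\ell .
\]
Apart from the sign $(-1)^i$, these are the right wedge and right contraction of \cite[Sec.~2.4]{GW}, for the vector $x_P$ and the sum of all circles. Both of those operations commute with merges and splits. Hence $e$ and $f_P$ are odd operators which anticommute with $d$. The $f_P$ anticommute with each other, $e^2=0$, and $ef_P+f_Pe=1$.

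We extend the notation linearly to formal combinations $w$ of the symbols $x_P$. If the coefficients of $w$ sum to zero, then $f_w$ anticommutes with $e$. So \eqref{eq:split} applies to any family of such combinations, and $\widetilde H(D)$ is reduced odd Khovanov homology.

\begin{lemma}[\cite{Ma,MW}]\label{lem:slide}
\begin{enumerate}
\item Let $P$ and $P'$ lie on the overstrand, on the two sides of a crossing. There is an operator $h$, given up to signs by the reverse saddle at this crossing, which commutes with all $f_Q$ and satisfies $hd-dh=f_P-f_{P'}$.
\item If $D$ and $D'$ differ by a Reidemeister move in a disk, then, up to a shift, $C(D)$ and $C(D')$ are connected by quasi-isomorphisms which commute with $f_P$ for all $P$ outside the disk.
\end{enumerate}
\end{lemma}

\begin{remark}
The dot maps in these references differ from our $f_P$ by a sign which depends only on the bidegree, and the maps in the lemma have been rescaled by signs of the same kind. Part (2) holds because the subcomplexes and quotients used in \cite[Props.~3.1--3.3]{ORS} are preserved by the $f_P$; compare the proof of \cite[Thm.~1]{GW}.
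\end{remark}

The \emph{coloring module} $A(D)$ is the $\kk$-vector space with a generator $x_P$ for each edge and two relations
\[
x_P=x_{P'},\qquad x_P+x_{P'}=x_Q+x_{Q'}
\]
for each crossing, where $P,P'$ are on the overstrand and $Q,Q'$ on the understrand. Let $A_0(D)$ be the subspace on which the coefficients sum to zero.

A linear map $F\to A(D)$, once lifted to formal combinations, makes $C(D)$ an $F$-complex. Up to isomorphism, its twisted complex does not depend on the lift. Indeed, the second relation holds in every resolution. For the first, we have $h^2=0$ and $h(f_P-f_{P'})=0$. So for a linear form $\xi\in R$, conjugation by $1+\xi h$ adds $\xi(f_P-f_{P'})$ to the twisted differential.

The coloring module has an intrinsic description in terms of the link $L$. Sending the Wirtinger generator at $P$ to $(x_P,-1)$ defines a homomorphism
\[
\rho\colon\pi_1(S^3-L)\longrightarrow A(D)\rtimes\{\pm1\}.
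\]
For any meridian $m$, write $\rho(m)=([m],-1)$. Then $A(D)$ is the space $A(L)$ generated by the symbols $[m]$, subject to $[m^{-1}]=[m]$ and $[mm'm^{-1}]=2[m]-[m']$. It is spanned by the points outside the disk of any Reidemeister move. By Lemma~\ref{lem:slide}, an isotopy of links therefore induces an isomorphism on homology which is compatible with the actions of $\Lambda(A(L))$. Likewise, up to a shift, $H(\Tw(C(D)))$ depends only on $L$ and the map $F\to A(L)$. We call it the \emph{twisted homology} of $L$.

\begin{lemma}\label{lem:kunneth}
There is an isomorphism $C(D_1)\otimes C(D_2)\cong C(D_1\sqcup D_2)$ which respects $d$ and all $f_P$.
\end{lemma}

\begin{proof}
Keep the signs on the edges coming from $D_1$. Over the vertex $I_1$, multiply the sign of an edge coming from $D_2$ by $(-1)^{|I_1|}$ for a merge, and by $(-1)^{|I_1|+\spl(I_1)}$ for a split. For $v$ at $I_1$ and $w$ at $I_2$, send
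\[
v\otimes w\longmapsto(-1)^{r(v)\spl(I_2)+i(v)|w|}\,vw.
\]
A split in $D_2$ passes $v$ at the cost of $(-1)^{\ell(v)}$, and a circle of $D_1$ passes $w$ at the cost of $(-1)^{\ell(w)}$. With these signs, $d$ and the $f_P$ pull back to the operators \eqref{eq:tensor}. In particular, all squares anticommute. A ladybug square lies in one factor, and its two paths are rescaled equally, so the extra rule is obeyed as well.
\end{proof}

\subsection{Twisted bands}\label{subs:bands}
An arc $\gamma$ which meets $L$ only in its endpoints determines meridians $m$ and $m'$ at its ends, up to simultaneous conjugation. Its \emph{class} $[\gamma]=[m]-[m']\in A_0(L)$ is well-defined up to sign. If $\gamma$ is a segment from $P$ to $Q$ in a complementary region of a diagram, then $[\gamma]=\pm(x_Q-x_P)$.

Fix disjoint bands attached to $L$, with cores $\gamma_1,\ldots,\gamma_m$. Let $K_n$ be the result of surgery along these bands after adding $n$ full twists to each. We always twist with the handedness for which the $0$-smoothing of a new crossing cuts the band.

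\begin{lemma}\label{lem:bands}
Fix $N\in\Z$. For all sufficiently large $n$, a shift of $\Kh(K_n;\kk)$ is isomorphic, in all bidegrees with $i\leq N$, to the twisted homology of $L$ for the map $w_a\mapsto[\gamma_a]$.
\end{lemma}

\begin{proof}
Choose a diagram $E$ of $L$ in which each $\gamma_a$ is a segment from $P_a$ to $Q_a$ in a complementary region. A diagram of $K_n$ is obtained by inserting a column of $k_a$ crossings along each $\gamma_a$, and $k=\min k_a$ tends to infinity with $n$.

The $0$-smoothing of the $a$th column consists of small circles $z_{a,1},\ldots,z_{a,k_a-1}$. Put $z_{a,0}=x_{P_a}$ and $z_{a,k_a}=x_{Q_a}$, and associate the variable $y_{a,c}=z_{a,c}-z_{a,c-1}$ to the $c$th crossing. For a set $J$ of column crossings, let $\mathcal{I}_J$ be the exterior algebra on the variables of the crossings not in $J$. It is a left $\Lambda(F)$-module via $w_a\mapsto\sum_cy_{a,c}$. The maps which set one variable to zero, with the usual cube signs, make $\mathcal{I}=\bigoplus_J\mathcal{I}_J$ a complex graded by $|J|$. Decomposing by monomials, we see that its homology is $\kk$, in degree $0$.

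Let $w_a$ act on $C(E)$ by right multiplication by $x_{Q_a}-x_{P_a}$. If $J$ contains no entire column, then $\mathcal{I}_J$ is free, and $C(E)\otimes_{\Lambda(F)}\mathcal{I}_J$ is the complex of the diagram in which the column crossings are $1$-smoothed exactly along $J$. The column edges between such vertices merge a crossingless circle into another circle, and they agree up to sign with the maps in $\mathcal{I}$.

The signs can be matched by rescaling vertices. Indeed, this part of the cube is simply connected, no square in it involving a column edge is a ladybug, and the remaining squares have the same type as in $E$. Hence $C(K_n)$ agrees with $C(E)\otimes_{\Lambda(F)}\mathcal{I}$ in degrees $i<k$.

Let $\mathcal{I}'=\Lambda(F)\otimes R$ be the Koszul complex, with differential $\lambda\mapsto\sum_a\lambda w_a\xi_a$. Free $\Lambda(F)$-modules are injective, so $\mathcal{I}'$ is an injective resolution of $\kk$. After a shift in $j$, there is thus a graded quasi-isomorphism $\mathcal{I}\to\mathcal{I}'$. Its cone is exact and bounded below, with injective terms in degrees $\leq k-2$. So the cone is the sum of a contractible complex and a complex supported in degrees $\geq k-1$.

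Since $C(E)\otimes_{\Lambda(F)}\mathcal{I}'=\Tw(C(E))$, the homologies of $C(K_n)$ and $\Tw(C(E))$ agree for $i<k-2$.
\end{proof}

\subsection{The pretzel knot $P(p,-p,p)$}\label{subs:pretzel}
Let $G$ be the pretzel diagram with three vertical columns of $p$ crossings, in which the $1$-smoothings are horizontal in the two outer columns and vertical in the middle one. Up to mirror image, it represents $P(p,-p,p)$.

Passing through a column changes a pair of colors $(x,x')$ by $\pm p(x-x')=0$. So $A(G)$ has a basis given by the three arcs which join the columns at the top. Thus $A_0(G)$ has a basis $\delta,\delta'$, where $\delta$ and $\delta'$ are the differences across the left and right columns.

\begin{lemma}\label{lem:pretzel}
For any linear map $F\to A_0(G)$, there is a homotopy equivalence
\[
\Tw(\widetilde C(G))\simeq\Tw\bigl(N(A_0(G))\bigr)\oplus(Z\otimes R).
\]
Here $Z$ is a bigraded vector space which does not depend on the map, and the second summand has zero differential.
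\end{lemma}

\begin{proof}
By base change, we may assume $F=A_0(G)$. All complexes in this proof are reduced. Let $C_l$ (resp., $C_r$) be the subcomplex spanned by the resolutions in which the left (resp., right) column has at least one $1$-smoothing.

Let $E$ be obtained from $G$ by replacing the left column with two horizontal arcs. After $p$ Reidemeister II moves, $E$ becomes two circles. So $\widetilde H(E)$ lies in degree $p$ and is free of rank one over the exterior algebra of $A_0(E)=A_0(G)/\langle\delta\rangle$.

Each smoothing of the left column which occurs in $C_l$ yields $E$ together with some circles. It follows that $H^i(C_l)=0$ for $i>2p$, and that $H^{2p}(C_l)$ is the cokernel of the $p$ split maps which end at the all-$1$ smoothing of this column. Taking this cokernel identifies consecutive circles in the column. It leaves the quotient of $\widetilde H(E)$ by the difference of the two horizontal arcs, and this difference is zero in $A(E)$. Hence $H^{2p}(C_l)=\widetilde H(E)$. The same argument applies to $C_r$.

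Cutting both outer columns leaves an unknot with homology in degree $0$. In the same way, we find that $H^{2p}(C_l\cap C_r)=\kk$, and that the higher groups vanish.

The map $H^{2p}(C_l\cap C_r)\to H^{2p}(C_l)$ is nonzero. To see this, choose a crossing in the right column of $E$. Both of its smoothings are unknots, so by counting dimensions, the homology of its $1$-smoothing injects into $\widetilde H(E)$. This injection factors through $H^{2p}(C_l\cap C_r)$. Its image is a one-dimensional submodule, hence the socle. The same holds for $C_r$.

The quotient $\widetilde C(G)/(C_l+C_r)$ is supported in degrees $\leq p<2p-1$. By the Mayer-Vietoris sequence, $\widetilde H^{2p}(G)$ is therefore obtained from $H^{2p}(C_l)\oplus H^{2p}(C_r)$ by identifying the two socles. It has a basis $g,g',g_0$ with $w\cdot g=\lambda(w)g_0$ and $w\cdot g'=\lambda'(w)g_0$, where $\ker\lambda=\langle\delta\rangle$ and $\ker\lambda'=\langle\delta'\rangle$. That is, $\widetilde H^{2p}(G)\cong N(A_0(G))$.

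Now consider the skein sequence at one crossing of the left column. The homology of the $1$-smoothing maps onto $\langle g,g_0\rangle$. Up to mirror image, the $0$-smoothing is $P(p-1,p,-p)$. This link is quasi-alternating, because $P(p_1,p_2,-q)$ is quasi-alternating whenever $q>\min(p_1,p_2)\geq1$ \cite{CK}. Its reduced odd homology thus lies on a single diagonal $j-2i=\text{const}$, with any coefficients (\cite[Sec.~5]{ORS}; see also \cite[Sec.~3]{Sh}). The quotient $\widetilde H(G)/\langle g,g_0\rangle$ embeds in this homology and contains $g'$. So $\widetilde H(G)$ is the sum of $\langle g_0\rangle$ and a space supported on the diagonal of $g$ and $g'$.

In the model of Lemma~\ref{lem:minimal}, the differential lowers $j-2i$ by $2$, while $R$ preserves $j-2i$. Hence the differential kills $g_0$ and takes values in $R^{>0}g_0$. It sends $g$ and $g'$ to $\lambda g_0$ and $\lambda'g_0$, and $\lambda,\lambda'$ generate the ideal $R^{>0}$. We can therefore turn every other basis element into a cycle by adding $R$-multiples of $g$ and $g'$. This gives the splitting.
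\end{proof}

\subsection{The torus link $T(6,-6)$}\label{subs:torus}
For even $n$, let $T_n$ be the closure of the negative full twist $\Delta_n^{-2}$. Let $x_1,\ldots,x_n$ be the colors of the strands at the top of the braid, and put $\eta_c=x_c-x_{c+1}$. The full twist conjugates each meridian by the product of all of them, so it adds $\pm2\mu$ to every color, where $\mu=x_1-x_2+\cdots-x_n$. Thus
\[
A(T_n)=\langle x_1,\ldots,x_n\rangle/\langle\mu\rangle .
\]
We identify $A_0(T_6)$ with $W$ by setting
\[
a_1=-\eta_2,\qquad a_2=\eta_1,\qquad b_1=\eta_4,\qquad b_2=\eta_5 .
\]

\begin{lemma}\label{lem:torus}
The lowest nonzero homology group of $\widetilde C(T_6)$ is isomorphic to $M_+$ as a graded $\Lambda(W)$-module, up to a shift.
\end{lemma}

\begin{proof}
Write $s_c=\sigma_c^{-1}$ for the negative Artin generators. In this proof, we regrade so that the vertical and horizontal smoothings of $s_c$ contribute $(0,0)$ and $(-1,-1)$ to the bidegree. For a closure on $n$ strands, we also add $(n^2/2,n^2/2)$. We denote shifts by $\{\cdot,\cdot\}$, and we record a class in degree $j$ by $q^{-j/2}$. For the Hopf link $T_2$, the groups $H^{<0}$ and $H^1$ vanish, and $H^0$ is a cyclic module of graded dimension $1+q$.

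Let $n=b+3$, where $b\in\{1,3\}$. Let $X_{a,b}$ be the cable of $s_1^2$ with $a$ and $b$ strands, so that $\Delta_{a+b}^{-2}=(\Delta_a^{-2}\otimes\Delta_b^{-2})X_{a,b}$. For a word $u$ in $s_1$ and $s_2$, let $D(u)$ be the closure of $(u\otimes\Delta_b^{-2})X_{3,b}$.

Resolving the letters of $u$ from last to first filters $C(D(u))$. One piece is $C(D(\emptyset))$. There is one more piece for each proper prefix of $u$, in which the next letter is smoothed horizontally. We simplify these pieces by the Reidemeister moves
\[
\cap_cs_c\sim\cap_c\{-1,-2\},\qquad
\cap_cs_{c\pm1}s_c\sim\cap_{c\pm1}\{-1,-1\},\qquad
\cap_cs_{c\pm1}\cup_c\sim\mathrm{id}\{0,1\},
\]
where $\cap_c$ and $\cup_c$ join strands $c$ and $c+1$. Pulling a cap through $X_{3,b}$ takes $2b$ moves of the second kind. Together with the horizontal smoothing and the change from $n$ to $n-2$ strands, this contributes $\{3,3\}$. With $O$ denoting a split circle, the pieces are as follows:
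\[
\begin{array}{c|l|l}
\text{prefix length}&u=s_1s_2s_1s_2s_1s_2&u=s_2s_1s_1s_2\\ \hline
5&(T_{n-2}\sqcup O)\{0,-1\}&\\
4&T_{n-2}\{0,-2\}&\\
3&T_{n-2}\{1,0\}&T_{n-2}\{0,-2\},\ \ T_{n-2}\{2,2\}\\
2&T_{n-2}\{2,2\}&T_{n-2}\{2,2\}\\
1&T_{n-2}\{3,4\}&T_{n-2}\{3,4\}\\
0&(T_{n-2}\sqcup O)\{3,3\}&(T_{n-2}\sqcup O)\{3,3\}
\end{array}
\]
In the entry with two terms, we have also resolved the second $s_1$.

\emph{The piece $D(\emptyset)$.} If $b=1$, this diagram has six crossings, so its complex lies in degrees $i\geq2$. If $b=3$, we apply the same filtration to the other three strands. By the case $b=1$, the homology in degrees $i\leq1$ can only come from the closure of $X_{3,3}$.

The $0$-resolution of this closure consists of six parallel circles in $S^2$, and each crossing joins two consecutive circles. If two crossings join the same pair, then $1$-smoothing one of them gives a diagram with no homology at its initial vertex, because the other crossing then yields an injective split map. So $0$-smoothing such a crossing induces an isomorphism on $H^0$ and an injection on $H^1$. Repeating this leads to an unknot. Hence the closure of $X_{3,3}$ has $H^1=0$, and its $H^0$ is spanned by the top exterior power and its contraction, with graded dimension $q^2+q^3$.

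\emph{An upper bound.} The first word in the table represents $\Delta_3^{-2}$. Applying the table twice, we find that $H^{<0}(T_n)=0$, that $H^1(T_4)$ vanishes for $j>0$, and that
\begin{equation}\label{eq:upper}
\gdim\widetilde H^0(T_4)\leq1+2q,\qquad
\gdim\widetilde H^0(T_6)\leq(1+2q)^2+q^2=1+4q+5q^2
\end{equation}
coefficientwise. Here we use that $e$ preserves the filtrations.

\emph{A generator.} Assume that $H^0(T_{n-2})$ is a cyclic module, generated in degree $j=0$. Present $T_n$ as $D(s_2s_1s_1s_2\cdot s_1s_1)$. Let $B$ be the subcomplex $C(D(s_2s_1s_1s_2))$, and let $Q$ be the quotient. Then $Q$ has the form
\[
C(E\sqcup O)\longrightarrow C(E)\oplus C(E),
\]
where $E$ has two horizontal arcs in place of the last two crossings, and the two maps merge $O$ with these arcs.

The common kernel of these maps on homology is a copy of the subspace of $H(E)$ killed by the difference of the two arcs. This difference is $\pm2\mu$, and closing up the third strand shows that $2\mu=0$ in $A(E)$. Simplifying $E$ by the moves above, we get
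\[
H^0(Q)\cong H^0(T_{n-2}\sqcup O)\{0,-1\},
\]
which is a cyclic module generated in degree $j=0$.

By the second word in the table, $H^1(B)$ vanishes in degree $j=0$, since $H^1(T_{n-2})$ vanishes in degree $j=2$. So the generator of $H^0(Q)$ lifts to a class $v\in H^0(T_n)$. By \eqref{eq:upper}, $v$ spans its bidegree and $ev=0$. The submodule $\Lambda(A_0(T_n))v$ maps onto $\widetilde H^0(Q)$, and hence
\begin{equation}\label{eq:lower}
\gdim\Lambda(A_0(T_n))v\geq(1+q)\gdim\widetilde H^0(T_{n-2}).
\end{equation}

\emph{The annihilator of $v$.} Because the full twist is central, conjugation by $\sigma_c$ gives an isotopy from $T_n$ to itself. Up to inversion, it acts on $A_0(T_n)$ by the transvection $w\mapsto w+\langle\eta_c,w\rangle\eta_c$. Here the symplectic form is given by $\langle\eta_c,\eta_{c+1}\rangle=1$, with non-adjacent $\eta$'s orthogonal. These transvections generate $\mathrm{Sp}_{n-2}(\F_p)$, since they are the reductions of the standard Dehn twist generators in genus one or two \cite{FM}. So the annihilator of $v$ in $\Lambda(A_0(T_n))$ is invariant under this group.

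For $n=4$, the annihilator is a proper subspace in degree $1$ by \eqref{eq:lower}, so it is zero there. By \eqref{eq:upper}, $\widetilde H^0(T_4)$ is cyclic of graded dimension $1+2q$, and we may go on to $n=6$.

For $n=6$, the right side of \eqref{eq:lower} is $1+3q+2q^2$. The annihilator is again zero in degree $1$. In degree $2$, it is nonzero by \eqref{eq:upper} and has codimension at least $2$. As $p$ is odd, $\Lambda^2W$ is the sum of an irreducible five-dimensional representation and the line spanned by
\[
\eta_1\eta_2+\eta_4\eta_5=a_1a_2+b_1b_2 .
\]
The degree $2$ part of the annihilator must be this line. Hence $\Lambda(W)v\cong M_+$, and by \eqref{eq:upper} this is all of $\widetilde H^0(T_6)$.
\end{proof}

\section{Odd Khovanov homology under genus two mutation}

Suppose a knot $K$ lies in the interior of a genus two handlebody in $S^3$, and $\tau$ is an involution of the handlebody which is hyperelliptic on the boundary. Then mutation along the boundary turns $(S^3,K)$ into $(S^3,\tau(K))$. Our mutants will be of this form.

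\begin{theorem}\label{thm:main}
For every odd prime $p$, there are infinitely many pairs of knots $K,K'\subset S^3$, related by a single genus two mutation, such that $\Kh(K;\F_p)$ and $\Kh(K';\F_p)$ are not isomorphic as bigraded vector spaces, even after a shift. In particular, $\Kh(K;\Z)\not\cong\Kh(K';\Z)$.
\end{theorem}

We will prove this after describing the effect of the mutation on the classes of arcs.

\subsection{Turning over a solid torus}
Regard $T_6$ as six fibers of a Hopf fibration. Split $S^3$ into two fibered solid tori $V$ and $V'$, containing the first three and the last three components. Write $V=D^2\times S^1$, with the three components lying over real points of $D^2\subset\mathbb{C}$, and let
\[
\tau\colon V\to V,\qquad\tau(\zeta,\zeta')=(\bar\zeta,\bar\zeta').
\]
This involution preserves the orientation of $V$, and maps each of the three components to itself. As a basepoint we take the fixed point $o=(1,1)\in\partial V$, which lies between the third and the fourth strand.

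Let $S\subseteq\{1,\ldots,8\}$. Let $L$ be the union of $T_6$ with one copy $G_c$ of $G$ for each $c\in S$. We place the $G_c$ in disjoint small balls, in $V$ if $c\leq4$ and in $V'$ if $c\geq5$. We identify $A_0(G_c)$ with $W_c$. Let $L'=\tau(L\cap V)\cup(L\cap V')$. This is again a split union of $T_6$ with copies of $G$, and for $c\leq4$ we use $\tau$ to identify $A(\tau G_c)$ with $A(G_c)$. In this way, $A(L')=A(L)$.

Let $A^{in}\subset A(L)$ be spanned by $x_1,x_2,x_3$ and the $A(G_c)$ with $c\leq4$. Let $A^{out}$ be spanned by $x_4,x_5,x_6$ and the $A(G_c)$ with $c\geq5$. Both spaces contain
\[
x_V=x_1-x_2+x_3=x_4-x_5+x_6 .
\]
We write $A_0^{in}$ and $A_0^{out}$ for their intersections with $A_0(L)$.

Define an automorphism $\theta$ of $A(L)$ by
\[
\theta(x_1)=x_1-2x_2+2x_3,\qquad\theta(x_2)=2x_3-x_2,\qquad\theta(x_3)=x_3,
\]
and by the identity on $A^{out}$ and on all $A(G_c)$. This is well-defined because $\theta(x_V)=x_V$. On $W$, it negates $a_1$ and fixes $a_2$, $b_1$ and $b_2$. Consequently,
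\begin{equation}\label{eq:flip}
\theta^*M_+\cong M_- .
\end{equation}

Call an arc with endpoints on $L$ \emph{inner} if it lies in $V$, and \emph{outer} if it lies in $V'$. Call it \emph{crossing} if it meets $\partial V$ only at $o$, and does so transversely. For such an arc $\gamma$, put $\gamma'=\tau(\gamma\cap V)\cup(\gamma\cap V')$.

\begin{lemma}\label{lem:arcs}
\begin{enumerate}
\item We have $[\gamma']=\pm\theta[\gamma]$.
\item Every element of $A_0^{in}$ (resp., $A_0^{out}$) is the class of an inner (resp., outer) arc with prescribed endpoints. Every element of $A_0^{in}+A_0^{out}$ is the class of a crossing arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_1,\ldots,m_6$ be the Wirtinger meridians with $[m_c]=x_c$. The class of a fiber is $(m_1\cdots m_6)^{\pm1}$, and $\rho$ sends it to $(\pm\mu,1)$, which is the identity.

The group $\pi_1(V-L,o)$ is generated by $m_1,m_2,m_3$, the fiber, and the meridians of the $G_c$ in $V$. The map $\tau$ inverts the fiber. It replaces each of $m_1,m_2,m_3$, which is reached through one half of $D^2$, by the inverse of the meridian reached through the other half. The classes of these new meridians are
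\[
2x_3-(2x_2-x_1),\qquad 2x_3-x_2,\qquad x_3 .
\]
Therefore $[\tau m]=\theta[m]$ for every meridian $m\in\pi_1(V-L,o)$. Similarly, every meridian in $\pi_1(V'-L,o)$ has its class in $A^{out}$, so that it is fixed by $\theta$. This proves (1).

Conjugating a meridian by $m'm''$ adds $2([m']-[m''])$ to its class. Since $2$ is invertible, a meridian in $\pi_1(V-L,o)$ of any given component can have any class in $x_V+A_0^{in}$. The analogous statement holds in $V'$. To obtain (2), join two paths from $o$ to $L$, and push the result off $\partial V$ if both lie on the same side.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first choose the set $S$. All twisted complexes in this step are formed with respect to the space $F_0$ of Subsection~\ref{subs:test}. Let $\mathcal{T}_+$ and $\mathcal{T}_-$ be the twisted complexes of $\widetilde C(T_6)$ for the maps $\pi$ and $\theta\pi$ from $F_0$ to $W$. Let $\mathcal{N}_c=\Tw(N(W_c))$, graded as in Lemma~\ref{lem:pretzel}. For $S\subseteq\{1,\ldots,8\}$, put
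\[
P_S^{\pm}=\gdim H\Bigl(\mathcal{T}_\pm\otimes_R\bigotimes_{c\in S}\mathcal{N}_c\Bigr).
\]
This is a Laurent series in the homological variable, whose coefficients are Laurent polynomials in the quantum variable.

Suppose that $S=\{1,\ldots,8\}$. By Lemmas~\ref{lem:minimal} and \ref{lem:torus} and by \eqref{eq:flip}, the parts of $P_S^+$ and $P_S^-$ in the lowest homological degree are the two graded dimensions of Lemma~\ref{lem:test}(1). So $P_S^+\neq P_S^-$. We can therefore fix a set $S$ which is minimal under inclusion with the property that
\[
P_S^+\neq P_S^- .
\]
Let $L$ and $L'$ be the corresponding links.

\medskip
\emph{The knots.} Map $F_0$ to $A_0(L)$ by $w\mapsto\pi(w)+\sum_{c\in S}w_c$, where $w_c$ is the component of $w$ in $W_c$. Take the basis of Lemma~\ref{lem:test}(2). All but one of its vectors are mapped into $A_0^{in}$ or $A_0^{out}$, and the last one is mapped into their sum. By Lemma~\ref{lem:arcs}, we can represent these images by inner arcs, outer arcs, and exactly one crossing arc.

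Add further inner and outer arcs, all of class zero, which connect the components of $L\cap V$ to each other and the components of $L\cap V'$ to each other. By general position, all arcs can be made disjoint.

Attach bands along the arcs of class zero and along the crossing arc. This gives a knot. Then attach bands along the remaining arcs, inserting a half twist whenever this is needed to keep a single component. We arrange that the crossing band meets $\partial V$ in a short $\tau$-invariant segment through $o$.

Let $K_n$ be the knot obtained by adding $n$ full twists to every band, and set
\[
K_n'=\tau(K_n\cap V)\cup(K_n\cap V').
\]
The knot $K_n$ meets $\partial V$ in two points, which are exchanged by $\tau$. The union of $V$ with a tubular neighborhood of the arc $K_n\cap V'$ is a genus two handlebody containing $K_n$. Extend $\tau$ over the new $1$-handle by a half turn which reverses its core. The extension has $4+2$ fixed points on the boundary, so it is hyperelliptic there, and it carries $K_n$ to $K_n'$. Thus $K_n'$ is a genus two mutant of $K_n$.

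\medskip
\emph{Their homologies.} The knot $K_n'$ is obtained from $L'$ by attaching bands along the arcs $\gamma'$. Because $\tau$ preserves orientation, the added twists have the same handedness as in $K_n$. Let $P^+$ and $P^-$ be the graded dimensions of the twisted homologies of $L$ and $L'$ for these two systems of arcs. We compute both from the same split diagram. By Lemma~\ref{lem:arcs}(1), the two systems of classes differ by $\theta$, up to signs which can be absorbed into the variables $\xi_a$.

Now apply Lemma~\ref{lem:kunneth}, then \eqref{eq:split} to each factor, and then Lemma~\ref{lem:pretzel}. This yields
\[
P^\pm=\Gamma\cdot\sum_{S'\subseteq S}(\gdim Z)^{|S-S'|}\,P_{S'}^\pm .
\]
The nonzero factor $\Gamma$ is the same for both signs. It accounts for the $1+|S|$ splittings \eqref{eq:split}, and for one polynomial variable for each arc of class zero. By the minimality of $S$,
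\[
P^+-P^-=\Gamma\cdot(P_S^+-P_S^-)\neq0 .
\]

Order bidegrees lexicographically, first by $i$ and then by $j$. The lowest nonzero bigraded piece of the homology of $L$ is killed by all wedge operators. So by Lemma~\ref{lem:minimal}, $P^+$ and $P^-$ have the same lowest term.

Choose $N$ so that $P^+$ and $P^-$ differ in some bidegree with $i\leq N$. For large $n$, Lemma~\ref{lem:bands} shows that suitable shifts of $\Kh(K_n;\kk)$ and $\Kh(K_n';\kk)$ have graded dimensions $P^+$ and $P^-$ in the range $i\leq N$. An isomorphism between these two spaces, even with a shift, would have to match their lowest terms. It would then force $P^+$ and $P^-$ to agree for $i\leq N$, which is false. By the universal coefficient theorem, the integral homologies differ as well.

Finally, there is at least one arc of class zero, so $P^+$ has infinitely many terms. By Lemma~\ref{lem:bands}, the dimension of $\Kh(K_n;\kk)$ tends to infinity. Hence the $K_n$ include infinitely many distinct knots. \qed

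\begin{remark}
The argument does not extend to the coefficient fields in Question~1. Over $\F_2$, the modules $M_+$ and $M_-$ coincide. Over $\mathbb{Q}$, the arcs needed to join the components into a knot can no longer be given class zero.
\end{remark}

\end{document}
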